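\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{d+1}_+}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sym}{\mathrm{Sym}_d}

\begin{document}

\title[A direct proof of the strong trace theorem]{A direct proof of the
strong trace theorem for degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Erceg and Mitrovi\'c that bounded
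quasi-solutions to anisotropic degenerate parabolic equations have strong
traces at $t=0$. We cut the solution into thin layers and estimate each of
them by an explicit Fourier multiplier. No blow-up, compactness theorem or
induction on the dimension is needed, and the nonlinearities may be merely
continuous.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the behaviour, as $t\to0^+$, of solutions to
\begin{equation}\label{eq}
\pa_t u+\Div_x\mff(u)=D^2_x\cdot A(u)
\quad\text{in }\Rp:=(0,\infty)\times\R^d .
\end{equation}
Here $\mff:\R\to\R^d$ is the flux, $A$ maps $\R$ into the space $\Sym$ of
symmetric $d\times d$ matrices, and
$D^2_x\cdot A=\sum_{j,k}\pa_{x_j}\pa_{x_k}A_{jk}$. Parabolicity is assumed
only in the weak sense that
\begin{equation}\label{mon}
A(\beta)-A(\alpha)\ \text{ is positive semi-definite whenever }\alpha<\beta .
\end{equation}
For $A\in C^1$ this is the same as $A'\geq0$. The diffusion may thus vanish
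in some directions, and these may turn as $u$ varies. For the Cauchy problem
we refer to \cite{Car,CP}.

We work with quasi-solutions, a notion which goes back to Panov
\cite{P05,P07}. Let $\cM$ be the space of signed Radon measures on $\Rp$
whose variation is finite on $(0,T]\times B$ for all $T>0$ and all balls
$B\subset\R^d$.

\begin{definition}\label{def:qs}
A function $u$ such that $u$, $\mff(u)$ and $A(u)$ are locally integrable on
$\Rp$ is a \emph{quasi-solution} to \eqref{eq} if for each $\lambda\in\R$
there is $\gamma_\lambda\in\cM$ such that, in distributions,
\begin{equation}\label{ent}
\begin{split}
\pa_t|u-\lambda|
&+\Div_x\bigl(\sgn(u-\lambda)(\mff(u)-\mff(\lambda))\bigr)\\
&-D^2_x\cdot\bigl(\sgn(u-\lambda)(A(u)-A(\lambda))\bigr)=-\gamma_\lambda .
\end{split}
\end{equation}
\end{definition}

In \cite{EM} the map $\lambda\mapsto\gamma_\lambda$ is also required to be
weakly-$\star$ continuous. We shall not need this.

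\begin{definition}
A function $u_0\in L^1_{loc}(\R^d)$ is the \emph{strong trace} of $u$ at
$t=0$ if there is a set $E\subseteq(0,\infty)$ of full measure such that
$u(t,\cdot)\to u_0$ in $L^1_{loc}(\R^d)$ as $E\ni t\to0$. If the convergence
holds weakly-$\star$ in $L^\infty(\R^d)$ instead, we speak of the
\emph{weak trace}.
\end{definition}

For $A=0$, strong traces were obtained under non-degeneracy conditions on the
flux by Chen and Rascle \cite{CR} in one dimension, and by Vasseur \cite{V},
with the blow-up method, in any dimension. Panov \cite{P05,P07} dispensed with
these conditions by means of H-measures and induction on the dimension. Scalar
diffusion was treated by Kwon \cite{Kw}, and ultra-parabolic equations by
Aleksi\'c and Mitrovi\'c \cite{AM}.

The general case, with $\mff$ and $A$ of class $C^1$, is due to Erceg and
Mitrovi\'c \cite{EM}. On suitable intervals of states they bring $A'$ to a
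block form, perform an anisotropic blow-up, apply the H-measure compactness
theorem of \cite{HKMP}, and lower the dimension where the flux degenerates.
The intervals are then put together with the help of Young measures. We are
not aware of another proof. Blow-up, H-measures and dimension reduction are
also the basis of the recent result \cite{EKKM} for stochastic conservation
laws.

Our aim is to prove the theorem of \cite{EM} without any of these tools.
Apart from elementary analysis, we use only the theorems of Plancherel and
Bochner. Since $\mff$ and $A$ are never differentiated, the proof also covers
continuous nonlinearities, an extension stated without proof in
\cite[Section~5]{EM}.

\begin{theorem}\label{main}
Let $\mff\in C(\R;\R^d)$, and let $A\in C(\R;\Sym)$ satisfy \eqref{mon}. Then
every quasi-solution $u\in L^\infty(\Rp)$ to \eqref{eq} has a strong trace
$u_0\in L^\infty(\R^d)$ at $t=0$.
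\end{theorem}

As in \cite{EM}, boundedness can be relaxed.

\begin{corollary}\label{cor}
Let $\mff$ and $A$ be as above and let $p>1$. A quasi-solution which belongs
to $L^\infty((0,1);L^p(B))$ for every ball $B$ has a strong trace at $t=0$.
\end{corollary}

The proof is based on the \emph{layers}
$s_{\alpha,\beta}(u):=\max\{\alpha,\min\{u,\beta\}\}$ of the solution, and
runs as follows.
\begin{enumerate}[label=(\alph*)]
\item Weak traces exist, and it is enough to show that $u$ attains its weak
trace strongly on average in time (Lemmas \ref{weak} and \ref{avg}).
\item A layer, normalised to height one, solves a finite system of linear
equations with constant coefficients, up to measures and to errors which
vanish outside $\{\alpha<u<\beta\}$. For a good choice of the equations the
errors are bounded by $2$, whatever $\mff$ and $A$ are (Lemma \ref{basis}).
\item This system has an explicit left inverse (Lemma \ref{kernel}). It shows
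that a layer misses its weak trace by at most a constant times its thickness
times the square root of the relative size of $\{\alpha<u<\beta\}$
(Theorem \ref{layer}).
\item If $u$ is cut into $n$ layers of equal thickness, these sets are
disjoint. The total error is therefore $O(n^{-1/2})$.
\end{enumerate}

Several ingredients are borrowed. Layers and reductions such as (a) are
standard in the subject \cite{V,P05,P07,EM}. Increments of the flux over short
intervals of states are central to Panov's compactness theory \cite{P95}, and
the choice made in (b) is the one from the classical proof of Auerbach's lemma
(see \cite{LT}). The inverse in (c) is a reproducing formula of Calder\'on
type, built from resolvents. The use of a damping parameter and the splitting
into an $L^1$ and an $L^2$ part are familiar from velocity averaging
\cite{LPT,PS,JV}. What we believe to be new is the layer estimate with a
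constant independent of $\mff$ and $A$, which removes the need to distinguish
degenerate from non-degenerate equations.

Section 2 contains point (a), Section 3 points (b) and (c), and Section 4
point (d). Some comments are collected in Section 5.

\section{Weak traces}

It is convenient to treat the three terms of the equation together. Let
$X:=\R\times\R^d\times\Sym$. For $\lambda\in\R$ and an $X$-valued function
$U=(U^0,U^1,U^2)$ we put
\[
\Phi(\lambda):=\bigl(\lambda,\mff(\lambda),A(\lambda)\bigr)\in X,\qquad
\cL U:=\pa_tU^0+\Div_xU^1-D^2_x\cdot U^2 .
\]
A dot stands for the scalar product of vectors or of matrices. For
$\alpha\leq\beta$, inspection of the cases $u<\alpha$, $\alpha\leq u\leq\beta$
and $u>\beta$ gives
\[
\begin{split}
2\Phi(s_{\alpha,\beta}(u))=\Phi(\alpha)+\Phi(\beta)
&+\sgn(u-\alpha)\bigl(\Phi(u)-\Phi(\alpha)\bigr)\\
&-\sgn(u-\beta)\bigl(\Phi(u)-\Phi(\beta)\bigr).
\end{split}
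\]
Hence, by \eqref{ent}, every quasi-solution satisfies
\begin{equation}\label{trunc}
\cL\,\Phi(s_{\alpha,\beta}(u))=\tfrac12(\gamma_\beta-\gamma_\alpha)\in\cM .
\end{equation}

\begin{lemma}\label{weak}
Let $U\in L^\infty(\Rp;X)$ and $\cL U=\mu\in\cM$. Then $U^0$ has a weak trace
$g\in L^\infty(\R^d)$. If $U$ and $\mu$ are extended by zero to $t\leq0$, then
$\cL U=\mu+\delta_0\otimes g$ on $\R^{d+1}$, where $\delta_0$ is the Dirac
mass at $t=0$.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\R^d)$, the equation shows that the derivative of
$t\mapsto\int U^0(t,x)\psi(x)\,dx$ is a finite measure on $(0,1)$. Outside a
null set this function therefore agrees with a function of bounded variation,
which has a limit at $0$. Let $\psi$ run through a countable set which is
dense in $L^1(\R^d)$. Discard the corresponding null sets, as well as those
$t$ for which $\|U^0(t,\cdot)\|_\infty>\|U^0\|_\infty$. Along the remaining
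times $U^0(t,\cdot)$ has a weak-$\star$ limit $g$.

Now let $\varphi\in C_c^\infty(\R^{d+1})$, and let $\zeta$ be smooth, with
$\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Testing the equation
with $\zeta(t/\eps)\varphi$ and letting $\eps\to0$, we get
\[
-\int_{\Rp}\bigl(U^0\pa_t\varphi+U^1\cdot\nabla_x\varphi
+U^2\cdot D_x^2\varphi\bigr)\,dt\,dx
=\int_{\Rp}\varphi\,d\mu+\int_{\R^d}g\,\varphi(0,\cdot)\,dx ,
\]
which is the second claim.
\end{proof}

By \eqref{ent} and \eqref{trunc}, if $u$ is a bounded quasi-solution, then all
the functions $|u-\lambda|$ and $s_{\alpha,\beta}(u)$ have weak traces. In
particular, so does $u$. For a ball $B\subset\R^d$ and $\sigma\geq1$ we write
\[
[F]_{\sigma}:=\sigma\int_0^{1/\sigma}\!\!\int_B|F(t,x)|\,dx\,dt .
\]

\begin{lemma}\label{avg}
Let $u$ be a bounded quasi-solution with weak trace $u_0$. If for every ball
$B$ we have $[u-u_0]_\sigma\to0$ as $\sigma\to\infty$, then $u_0$ is the
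strong trace of $u$.
\end{lemma}

\begin{proof}
Let $E$ be a set of full measure along which all $|u-\lambda|$,
$\lambda\in\mathbb{Q}$, attain their weak traces. If a measurable function
$h:\R^d\to\mathbb{Q}$ takes finitely many values, then
\[
\|u(t,\cdot)-h\|_{L^1(B)}
=\sum_\lambda\int_{B\cap\{h=\lambda\}}|u(t,x)-\lambda|\,dx
\]
has a limit as $E\ni t\to0$. Approximating $u_0$ in $L^1(B)$ by such $h$, we
see that $t\mapsto\|u(t,\cdot)-u_0\|_{L^1(B)}$ is a uniform limit of functions
with this property. So it also has a limit as $E\ni t\to0$. This limit equals
that of the averages $[u-u_0]_\sigma$, which is zero.
\end{proof}

\section{An estimate for one layer}

Throughout this section $u$ is a bounded quasi-solution, and $\mff$, $A$ are
as in Theorem \ref{main}. We fix a ball $B$ and a function
$\phi\in C_c^\infty(\R^{d+1})$ such that $\phi(t,x)=1$ whenever
$0\leq t\leq1$ and $\operatorname{dist}(x,B)\leq1$. The size of the set
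$\{\alpha<u<\beta\}\subseteq\Rp$ near $t=0$ is measured by
\[
\rho_\sigma(\alpha,\beta):=
\sigma\int_{\{\alpha<u<\beta\}}e^{-2\sigma t}\phi^2\,dt\,dx .
\]
Our goal is the following estimate.

\begin{theorem}\label{layer}
There is a constant $C_0$, depending only on $d$ and $|B|$, such that for all
$\alpha<\beta$ the layer $v=s_{\alpha,\beta}(u)$ and its weak trace $v_0$
satisfy
\[
[v-v_0]_\sigma\leq C_0\,(\beta-\alpha)\,\rho_\sigma(\alpha,\beta)^{1/2}+o(1)
\qquad\text{as }\sigma\to\infty .
\]
\end{theorem}

The term $o(1)$ need not be uniform in $\alpha$ and $\beta$. We prepare the
proof with two lemmas. The first one selects the equations to be used.

\begin{lemma}\label{basis}
For $\alpha<\beta$ there are $\lambda_1,\dots,\lambda_N\in(\alpha,\beta]$,
$1\leq N\leq\dim X$, such that the vectors
$p_k:=\Phi(\lambda_k)-\Phi(\alpha)$ are linearly independent, and every
$\Phi(\lambda)-\Phi(\alpha)$, $\lambda\in[\alpha,\beta]$, is a linear
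combination of them with coefficients in $[-1,1]$.
\end{lemma}

\begin{proof}
The compact set
$\Gamma=\{\Phi(\lambda)-\Phi(\alpha):\lambda\in[\alpha,\beta]\}$ spans a
subspace of $X$ of some dimension $N\geq1$. Fix a determinant on this
subspace, and choose $p_1,\dots,p_N\in\Gamma$ which maximise
$|\det(p_1,\dots,p_N)|$. The maximum is positive, so the $p_k$ form a basis;
in particular $\lambda_k\neq\alpha$. By Cramer's rule and maximality, the
coordinates of any element of $\Gamma$ lie in $[-1,1]$.
\end{proof}

Write $p_k=(c_k,b_k,a_k)$. Then $c_k=\lambda_k-\alpha>0$, and $a_k\geq0$ by
\eqref{mon}. We use the Fourier transform
$\cF F(\tau,\xi)=\int e^{-\ii(\tau t+\xi\cdot x)}F\,dt\,dx$. For a bounded
scalar function $F$ with compact support in $\R^{d+1}$,
\begin{equation}\label{symbol}
\cF\bigl(e^{-\sigma t}\cL(Fp_k)\bigr)=z_k\,\cF(e^{-\sigma t}F),\qquad
z_k:=c_k(\sigma+\ii\tau)+\ii\,b_k\cdot\xi+a_k\xi\cdot\xi .
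\end{equation}
Note that $\operatorname{Re}z_k=c_k\sigma+a_k\xi\cdot\xi\geq c_k\sigma>0$. The
second lemma inverts all these symbols at once.

\begin{lemma}\label{kernel}
For every $\sigma>0$ there are finite positive measures $K_1,\dots,K_N$ on
$\R^{d+1}$ whose Fourier transforms $m_1,\dots,m_N$ satisfy
\begin{equation}\label{mult}
\sum_{j=1}^N m_jz_j=1,\qquad |m_jz_k|\leq\pi\quad\text{for all }j,k .
\end{equation}
In particular, $K_j$ has total mass $m_j(0)\leq\pi/(c_j\sigma)$.
\end{lemma}

\begin{proof}
Put
\[
Q(s):=\prod_{k=1}^N\frac1{(1+sz_k)^{2}},\qquad
m_j:=2\int_0^\infty\frac{Q(s)}{1+sz_j}\,ds .
\]
Since $\operatorname{Re}z_k>0$, we have $|1+sz_k|^2\geq1+s^2|z_k|^2\geq1$.
Keeping only the $k$-th factor of $Q$, we find
\[
|m_j|\leq2\int_0^\infty\frac{ds}{1+s^2|z_k|^2}=\frac{\pi}{|z_k|}.
\]
Moreover, $\sum_jm_jz_j=-\int_0^\infty Q'(s)\,ds=1$. This proves \eqref{mult}.

By Bochner's theorem, the Fourier transforms of finite positive measures are
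exactly the continuous positive definite functions. The function $m_j$ is
continuous, as its integrand is dominated by $(1+s^2c_1^2\sigma^2)^{-1}$. For
$\theta\geq0$ the function $e^{-\theta z_k}$ is positive definite: it is
$e^{-\theta c_k\sigma}$ times the Fourier transform of the (possibly
degenerate) Gaussian measure with mean $\theta(c_k,b_k)$ and covariance
$2\theta\operatorname{diag}(0,a_k)$. Positive definiteness is preserved by
products and by integration against positive weights. It therefore passes to
$(1+sz_k)^{-1}=\int_0^\infty e^{-\theta}e^{-\theta sz_k}\,d\theta$, and then
to $m_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{layer}]
Let $w:=(v-\alpha)/(\beta-\alpha)$, which takes values in $[0,1]$ and has the
weak trace $w_0=(v_0-\alpha)/(\beta-\alpha)$. We abbreviate
$\rho_\sigma=\rho_\sigma(\alpha,\beta)$.

\smallskip
\noindent\textbf{I. The linear system.}
With $\lambda_j$ and $p_j$ from Lemma \ref{basis}, set
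\[
U_j:=\Phi(s_{\alpha,\lambda_j}(u))-\Phi(\alpha),\qquad j=1,\dots,N .
\]
By \eqref{trunc}, $\mu_j:=\cL U_j\in\cM$. Where $u\leq\alpha$ we have $U_j=0$
and $w=0$. Where $u\geq\beta$ we have $U_j=p_j$ and $w=1$. Elsewhere the
coordinates of $U_j$ in the basis $(p_k)$ lie in $[-1,1]$. Thus
\begin{equation}\label{dec}
U_j=wp_j+\sum_{k=1}^Nr_{jk}\,p_k,\qquad
|r_{jk}|\leq2\cdot\mathbf 1_{\{\alpha<u<\beta\}} .
\end{equation}
Extend $U_j$, $\mu_j$, $w$ and $r_{jk}$ by zero to $t\leq0$. Lemma \ref{weak}
and the Leibniz rule give
\begin{equation}\label{loc}
\cL(\phi U_j)=\delta_0\otimes g_j+\nu_j-2\sum_{k=1}^N\Div_x(a_kG_{jk})
\quad\text{on }\R^{d+1}.
\end{equation}
Here $g_j\in L^1(\R^d)$ is $\phi(0,\cdot)$ times the weak trace of $U_j^0$,
and
\[
\nu_j:=\phi\mu_j+U_j^0\pa_t\phi+U_j^1\cdot\nabla_x\phi+U_j^2\cdot D_x^2\phi,
\qquad G_{jk}:=(\delta_{jk}w+r_{jk})\nabla_x\phi ,
\]
so that $\sum_ka_kG_{jk}=U_j^2\nabla_x\phi$. The measure $\nu_j$ is finite and
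concentrated on $\{t>0\}$. The field $G_{jk}$ is bounded, has compact support
and vanishes for $t\leq0$. Hence, as $\sigma\to\infty$,
\begin{equation}\label{small}
\int e^{-\sigma t}\,d|\nu_j|\to0,\qquad
\|e^{-\sigma t}G_{jk}\|_{L^2}=O(\sigma^{-1/2}) .
\end{equation}

\smallskip
\noindent\textbf{II. Inversion.}
Insert \eqref{dec} into \eqref{loc}, multiply by $e^{-\sigma t}$ and take the
Fourier transform. By \eqref{symbol},
\[
\begin{split}
z_j\,\cF(e^{-\sigma t}\phi w)
&=\cF(\delta_0\otimes g_j+e^{-\sigma t}\nu_j)\\
&\quad-\sum_{k}\Bigl(z_k\,\cF(e^{-\sigma t}\phi r_{jk})
+2\ii\,a_k\xi\cdot\cF(e^{-\sigma t}G_{jk})\Bigr).
\end{split}
\]
Multiplying by $m_j$ and summing over $j$, we obtain from \eqref{mult} that
\begin{equation}\label{split}
e^{-\sigma t}\phi w=S_\sigma-R_\sigma,\qquad
S_\sigma:=\sum_jK_j*(\delta_0\otimes g_j+e^{-\sigma t}\nu_j),
\end{equation}
where
\[
\cF R_\sigma=\sum_{j,k}\Bigl(m_jz_k\,\cF(e^{-\sigma t}\phi r_{jk})
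+2\ii\,m_j\,a_k\xi\cdot\cF(e^{-\sigma t}G_{jk})\Bigr).
\]
The first multiplier here is bounded by $\pi$. For the second one, $a_k\geq0$
gives $|a_k\xi|^2\leq\|a_k\|\,a_k\xi\cdot\xi\leq\|a_k\|\,|z_k|$, whence
\[
|m_j|\,|a_k\xi|\leq\pi\Bigl(\frac{\|a_k\|}{|z_k|}\Bigr)^{1/2}
\leq\pi\Bigl(\frac{\|a_k\|}{c_k\sigma}\Bigr)^{1/2}.
\]
By \eqref{dec} we have
$\sigma^{1/2}\|e^{-\sigma t}\phi r_{jk}\|_{L^2}\leq2\rho_\sigma^{1/2}$. So
Plancherel's theorem and \eqref{small} yield
\begin{equation}\label{R}
\sigma^{1/2}\|R_\sigma\|_{L^2}\leq2\pi N^2\rho_\sigma^{1/2}+O(\sigma^{-1/2}).
\end{equation}
In particular the finite measure $S_\sigma=e^{-\sigma t}\phi w+R_\sigma$ is a
function, and its total variation is its $L^1$ norm.

\smallskip
\noindent\textbf{III. Comparison with the trace.}
Let $\omega_\eps$, $0<\eps<1$, be a standard mollifier on $\R^d$, supported in
$\{|x|\leq\eps\}$, and put $P_\eps F:=F-\omega_\eps*_xF$. The operator
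$P_\eps$ commutes with convolutions, and its norm is at most $2$ both on $L^2$
and on finite measures. By the bound on the mass of $K_j$ and \eqref{small},
\begin{equation}\label{S}
\sigma\|P_\eps S_\sigma\|_{L^1}
\leq\sum_j\frac{\pi}{c_j}\|P_\eps g_j\|_{L^1(\R^d)}+o(1).
\end{equation}
On $(0,1/\sigma)\times B$ we have
$P_\eps w=e^{\sigma t}P_\eps(e^{-\sigma t}\phi w)$ and $e^{\sigma t}\leq e$.
Using \eqref{split} and the Cauchy--Schwarz inequality, and then \eqref{R} and
\eqref{S}, we get
\[
\begin{split}
[P_\eps w]_\sigma
&\leq e\,\sigma\|P_\eps S_\sigma\|_{L^1}
+2e\,|B|^{1/2}\sigma^{1/2}\|R_\sigma\|_{L^2}\\
&\leq\sum_j\frac{e\pi}{c_j}\|P_\eps g_j\|_{L^1(\R^d)}
+C_0\,\rho_\sigma^{1/2}+o(1),
\end{split}
\]
with $C_0:=4\pi e(\dim X)^2|B|^{1/2}$. Finally,
\[
w-w_0=P_\eps w-P_\eps w_0+\omega_\eps*_x(w-w_0).
\]
Since $w_0$ is the weak trace of $w$, for fixed $\eps$ the last term tends to
zero pointwise in $x$ and boundedly, as $t\to0$ outside a null set. So its
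average $[\,\cdot\,]_\sigma$ tends to zero, and
\[
\limsup_{\sigma\to\infty}\Bigl([w-w_0]_\sigma-C_0\,\rho_\sigma^{1/2}\Bigr)
\leq\sum_j\frac{e\pi}{c_j}\|P_\eps g_j\|_{L^1(\R^d)}+\|P_\eps w_0\|_{L^1(B)} .
\]
The left-hand side does not depend on $\eps$, and the right-hand side tends to
zero with $\eps$. It remains to multiply by $\beta-\alpha$.
\end{proof}

\section{Summing the layers -- proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_0\in L^\infty(\R^d)$ be the weak trace of $u$. Fix $B$ and $\phi$ as in
Section 3, and $M>\|u\|_\infty$. Given $n\geq1$, put $\alpha_l:=-M+2Ml/n$ for
$0\leq l\leq n$. Let $v^l:=s_{\alpha_{l-1},\alpha_l}(u)$, and let $v_0^l$ be
its weak trace. Then $u=-M+\sum_{l=1}^n(v^l-\alpha_{l-1})$, and the same
identity holds for the weak traces. Thus
\[
u-u_0=\sum_{l=1}^n(v^l-v^l_0).
\]
The sets $\{\alpha_{l-1}<u<\alpha_l\}$ are disjoint, so for every $\sigma$
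\[
\sum_{l=1}^n\rho_\sigma(\alpha_{l-1},\alpha_l)
\leq\sigma\int_{\Rp}e^{-2\sigma t}\phi^2\,dt\,dx
\leq C_1:=\sup_t\|\phi(t,\cdot)\|^2_{L^2(\R^d)} .
\]
For fixed $n$, Theorem \ref{layer} and the Cauchy--Schwarz inequality now give
\[
\limsup_{\sigma\to\infty}\,[u-u_0]_\sigma
\leq\frac{2MC_0}{n}\,\limsup_{\sigma\to\infty}
\sum_{l=1}^n\rho_\sigma(\alpha_{l-1},\alpha_l)^{1/2}
\leq2MC_0\sqrt{\frac{C_1}{n}} .
\]
As $n$ is arbitrary, $[u-u_0]_\sigma\to0$. By Lemma \ref{avg}, $u_0$ is the
strong trace of $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u_n:=s_{-n,n}(u)$. For $\lambda\in\R$ and $\lambda':=s_{-n,n}(\lambda)$,
the functions
\[
\sgn(u_n-\lambda)\bigl(\Phi(u_n)-\Phi(\lambda)\bigr)\quad\text{and}\quad
\Phi(s_{\lambda',n}(u))-\Phi(s_{-n,\lambda'}(u))
\]
differ by a constant. By \eqref{trunc}, $u_n$ is a bounded quasi-solution, so
it has a strong trace. Moreover,
\[
\|u(t,\cdot)-u_n(t,\cdot)\|_{L^1(B)}\leq n^{1-p}\|u(t,\cdot)\|_{L^p(B)}^p ,
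\]
which tends to zero as $n\to\infty$, uniformly in $t\in(0,1)$ outside a null
set. After discarding countably many null sets, $u(t,\cdot)$ is therefore
Cauchy in $L^1(B)$ as $t\to0$, for every ball $B$.
\end{proof}

\section{Concluding remarks}

We end with three comments on the scope of the argument.

\begin{itemize}
\item[1.] Non-degeneracy conditions are not needed because the symbols $z_k$
are never asked to control all frequencies. In the directions which they do
not control, the errors $r_{jk}$ are not differentiated either, since they
enter \eqref{loc} through the same symbols. If $\mff$ and $A$ are affine on
$[\alpha,\beta]$, then $N=1$, $\lambda_1=\beta$, $r_{11}=0$ and $m_1=1/z_1$,
and \eqref{split} is Duhamel's formula.

\item[2.] For $A=0$ we recover Panov's theorem on initial traces for
continuous fluxes \cite{P05,P07}. In that case the terms with $G_{jk}$
disappear, and the Gaussian measures in Lemma \ref{kernel} are Dirac masses.

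\item[3.] The proof uses the translation invariance of \eqref{eq}. We make no
claim about nonlinearities depending on $(t,x)$, for which some extensions are
outlined in \cite[Section~5]{EM}.
\end{itemize}

\end{document}
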